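\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lring}{\mathcal{L}_{\rm ring}}
\newcommand{\Lval}{\mathcal{L}_{\rm val}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fqt}{\mathbb{F}_q(\!(t)\!)}
\newcommand{\alg}{{\rm alg}}
\newcommand{\ul}{\underline}

\title{Axiomatizing the $\forall\exists_2$-theory of $\mathbb{F}_q(\!(t)\!)$}
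\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{December 2026. MSC classes: 03C60, 12L05, 12J10, 11D88}

\begin{document}

\begin{abstract}
We consider sentences with arbitrarily many universal quantifiers followed by two existential quantifiers, in equicharacteristic extremal valued fields with a uniformizer, such as $\Fqt$.
Under the hypothesis (R4) that Anscombe, Dittmann and Fehm use for the existential theory, we axiomatize and decide this larger fragment relative to the residue field.
For $\Fqt$ the reduction to the existential theory is unconditional.
It rests on a henselian rationality theorem for immediate function fields in one variable over extremal fields.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
It is not known whether the first-order theory of the local field $\Fqt$ is decidable.
Most progress has been on existential sentences, that is, on the analogue of Hilbert's tenth problem.
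Anscombe and Fehm \cite{AF16} gave an algorithm for equations over the prime field.
For equations whose coefficients involve $t$, Denef and Schoutens \cite{DS} gave one that depends on resolution of singularities.
Anscombe, Dittmann and Fehm \cite{ADF} then showed that the following consequence of local uniformization suffices.
In it, a field $k$ is called \emph{large} if it is existentially closed in $k(\!(t)\!)$.
\begin{enumerate}
\item[(R4)] If $k$ is large and $F/k$ carries a valuation that is trivial on $k$ and has residue field $k$, then $k$ is existentially closed in $F$.
\end{enumerate}
As in \cite{ADF}, we obtain $\Lval$ from the language of rings $\Lring$ by adding a predicate for the valuation ring, and $\Lval(\varpi)$ by also adding a constant for a \emph{uniformizer}, i.e.\ an element of least positive value.

\begin{theorem}[Anscombe--Dittmann--Fehm {\cite[Theorem 1.5]{ADF}}]\label{thm:ADF}
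Assume {\rm (R4)}.
If $(K,v)$ is equicharacteristic and henselian with uniformizer $\pi$, then every existential or universal sentence true in $(K,v,\pi)$ follows from the axioms for such fields together with the existential and universal theory of the residue field $Kv$.
Hence the existential theory of $(\Fqt,v_t,t)$ is decidable.
\end{theorem}

Subsequent work treats more general parameters \cite{Di}, removes (R4) for existential sentences with at most four quantifiers \cite{AF26}, and proves (R4) for function fields up to a finite extension of constants \cite{KK}.
For sentences with a quantifier alternation, the closest result we know of is the following.

\begin{theorem}[Anscombe--Fehm {\cite[Theorem 1.4(b),(c)]{AF25}}]\label{thm:AF}
Assume {\rm (R4)}, and let $k$ be a field with decidable $\forall\exists$-theory.
Then truth in $(k(\!(t)\!),v_t,t)$ is decidable for those $\forall\exists$-sentences whose universal quantifiers range over the residue field, and for those that have one universal quantifier and do not involve $\varpi$.
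\end{theorem}

The aim of this paper is to allow any number of universal quantifiers over the valued field, together with $\varpi$, in front of two existential quantifiers.
The axioms of Theorem \ref{thm:ADF} are too weak for this (Remark \ref{rem:sharp}), and we show that adding extremality makes them strong enough.

\begin{definition}
A nontrivially valued field $(K,v)$ with valuation ring $\OO_K$ is \emph{extremal} if for all $n$ and all $f\in K[X_1,\dots,X_n]$ the set $\{v(f(\ul a)):\ul a\in\OO_K^n\}\subseteq vK\cup\{\infty\}$ has a maximum.

An \emph{$\exists_2$-formula} is a formula $\exists y_1\exists y_2\,\psi$, where $\psi$ is a boolean combination of comparisons $v(f)\leq v(g)$ between $\Lring(\varpi)$-terms $f,g$.
Every quantifier-free $\Lval(\varpi)$-formula can be written as such a $\psi$.
If $\chi(\ul x)$ is a boolean combination of $\exists_2$-formulas, with $\ul x$ of any length, we call $\forall\ul x\,\chi$ an \emph{$\forall\exists_2$-sentence} and $\exists\ul x\,\chi$ an \emph{$\exists\forall_2$-sentence}.
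\end{definition}

Extremality is expressed by a recursive axiom scheme, and $k(\!(t)\!)$ is extremal for every field $k$.
All existential sentences are $\exists\forall_2$-sentences.
Our main result, proved in Section \ref{sec:axiomatization}, is:

\begin{theorem}\label{thm:main}
Assume {\rm (R4)}.
Let $(K,v)$ be an equicharacteristic extremal valued field with uniformizer $\pi$.
Then each $\forall\exists_2$-sentence and each $\exists\forall_2$-sentence true in $(K,v,\pi)$ is a consequence of
\begin{enumerate}[(i)]
\item the axioms for equicharacteristic extremal valued fields,
\item the axiom that $\varpi$ is a uniformizer, and
\item axioms saying that the residue field satisfies all $\forall\exists$- and $\exists\forall$-sentences of $\Lring$ true in $Kv$.
\end{enumerate}
Consequently, the $\forall\exists_2$-theory of $(K,v,\pi)$ is Turing reducible to the $\forall\exists$-theory of $Kv$.
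\end{theorem}

Anscombe and Kuhlmann \cite[Section 1]{AK} ask whether the theory of $\Fqt$ is axiomatized by extremality, the characteristic, the value group and the residue field.
Under (R4), Theorem \ref{thm:main} confirms this for our fragment.
It also lets us decide whether all curves in a family have a rational point:

\begin{corollary}\label{cor:curves}
Assume {\rm (R4)}.
The $\forall\exists_2$-theory of $(\Fqt,v_t)$ with parameters from $\mathbb{F}_q(t)$ is decidable.
For instance, given $f\in\mathbb{F}_q(t)[X_1,\dots,X_n,Y_1,Y_2]$, one can decide whether $f(\ul a,Y_1,Y_2)$ has a zero in $\Fqt^2$ for every $\ul a\in\Fqt^n$.
\end{corollary}

We do not remove (R4), which enters once, through a result of \cite{ADF}.
The new ingredient is unconditional and holds in all characteristics.
We write $K^h$ for the henselization of $K$.

\begin{theorem}\label{thm:HR}
Let $(K,v)$ be extremal and let $F/K$ be an immediate, finitely generated extension of transcendence degree one.
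Then $F\subseteq K(z)^h$ for some $z\in F$.
\end{theorem}

For tame $K$ this conclusion is Kuhlmann's henselian rationality theorem \cite{Ku19}; see \cite{DL} for another proof, and \cite{Te,DG} for results over perfect fields of rank one.
No field elementarily equivalent to $\Fqt$ is tame.
Kuhlmann \cite{Ku01} showed that the conclusion can fail over henselian defectless fields, and expressed the hope that it holds under an optimal approximation property for additive polynomials.
Theorem \ref{thm:HR} establishes it with extremality, which \cite{AK} proposes as a replacement for that property.
We deduce:

\begin{corollary}\label{cor:unconditional}
There is an algorithm that turns each boolean combination of $\exists_2$-formulas into an existential $\Lring(\varpi)$-formula equivalent to it in $(\Fqt,v_t,t)$.
Thus the $\forall\exists_2$-theory of this structure is decidable if and only if its existential theory is.
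\end{corollary}

For example, the coefficient tuples of the plane curves of a given degree that have \emph{no} point over $\Fqt$ form a diophantine set.

\section{Extremal fields and immediate extensions}\label{sec:extremal}

\noindent
This section collects the valuation theory that we need.
We write $\OO_K$, $\mm_K$, $vK$ and $Kv$ for the valuation ring, its maximal ideal, the value group and the residue field.
The value of a tuple is the least value of its entries.
Given an extension $F/K$, we fix an extension of $v$ to $F^\alg$, and form algebraic extensions and henselizations inside $F^\alg$.

For nonzero $a,b$ we write $a\sim b$ if $v(a-b)>v(a)$.
This equivalence relation is compatible with multiplication, and $F/K$ is immediate if and only if every element of $F^\times$ is equivalent to one of $K^\times$.
A henselian field $K$ is \emph{defectless} if $[L:K]=(vL:vK)[Lv:Kv]$ for all finite $L/K$; each such $L$ is then henselian and defectless too.
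A finitely generated extension $F/K$ is \emph{without transcendence defect} if
$\operatorname{trdeg}(F/K)=\dim_\QQ(\QQ\otimes vF/vK)+\operatorname{trdeg}(Fv/Kv)$.

We say that $F/K$ satisfies the \emph{side conditions} if $vK\prec_\exists vF$ as ordered groups and $Kv\prec_\exists Fv$ as fields.
These conditions pass to subextensions.
They imply that $vF/vK$ is torsion-free and that $Kv$ is algebraically closed in $Fv$.
So a function field in one variable that satisfies them is either immediate or without transcendence defect.

\begin{theorem}[Azgin--Kuhlmann--Pop \cite{AKP}, see {\cite[Theorem 1.1]{AK}}]\label{thm:AKP}
An extremal field is henselian and defectless, and its value group is divisible or a $\ZZ$-group.
A henselian defectless field with value group $\ZZ$ is extremal.
\end{theorem}

\begin{theorem}[Kuhlmann {\cite[Theorems 1.3 and 1.10]{Ku16}}, \cite{Ku19}]\label{thm:Kuhlmann}
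Let $F/K$ be a finitely generated extension of valued fields.
\begin{enumerate}
\item If $K$ is henselian and defectless, and $F/K$ is without transcendence defect and satisfies the side conditions, then $(K,v)\prec_\exists(F,v)$.
\item If $K$ is algebraically closed and $F/K$ is immediate of transcendence degree one, then $F\subseteq K(x)^h$ for some $x\in F$.
\end{enumerate}
\end{theorem}

The next two lemmas are well known.

\begin{lemma}\label{lem:basis}
Let $K$ be henselian and defectless, and let $L/K$ be finite.
There is a basis $e_1=1,e_2,\dots,e_r$ of $L/K$ such that, for every immediate extension $F/K$,
\begin{equation}\label{eq:basis}
 v\Big(\sum_i a_ie_i\Big)=\min_i v(a_ie_i)\qquad\text{for all }a_1,\dots,a_r\in F.
\end{equation}
In particular, $e_1,\dots,e_r$ is a basis of $FL/F$, and $FL/L$ is immediate.
\end{lemma}

\begin{proof}
Choose elements of $L$ whose values represent the cosets of $vK$ in $vL$, and units whose residues form a basis of $Lv/Kv$, with $1$ in both families.
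As $vF=vK$ and $Fv=Kv$, the products of a member of the first family with a member of the second satisfy \eqref{eq:basis}.
There are $[L:K]$ such products because $K$ is defectless.
By \eqref{eq:basis}, replacing each nonzero $a_i$ by an equivalent element of $K$ replaces a nonzero sum $\sum_ia_ie_i$ by an equivalent element of $L$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $K$ be henselian and defectless, $F/K$ immediate and $x\in F\setminus K$.
For every $a\in K^\alg$ there is $c\in K$ with $v(x-c)>v(x-a)$.
In particular, $x$ is transcendental over $K$, and $\{v(x-c):c\in K\}$ has no maximum.
\end{lemma}

\begin{proof}
Write $a=\sum_ia_ie_i$ with $a_i\in K$, using Lemma \ref{lem:basis} for $L=K(a)$.
Then $v(x-a)\leq v(x-a_1)$ by \eqref{eq:basis}.
Take $c=a_1+d$, where $d\in K$ and $d\sim x-a_1$.
\end{proof}

We will apply extremality to several polynomials at once, over a finite extension $L$.
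A \emph{closed ball} in $L$ is a set $\{c\in L:v(c-c_0)\geq\gamma\}$ with $c_0\in L$ and $\gamma\in vL$.

\begin{lemma}\label{lem:max}
Let $K$ be extremal and not algebraically closed, $L/K$ finite, and $D\subseteq L^n$ a product of closed balls.
Let $P_1,\dots,P_s\colon L^n\to L$ be given by polynomials over $L$ in the coordinates with respect to a $K$-basis of $L^n$.
Then $\mu=\min_jv(P_j)$ attains a maximum on $D$.
\end{lemma}

\begin{proof}
Since $vK$ is divisible or a $\ZZ$-group, for each $\gamma\in\QQ\otimes vK$ there is a least $\delta\in vK$ with $\delta\geq\gamma$.
So by \eqref{eq:basis} each closed ball in $L$ has the form $c_0+\bigoplus_i\OO_Kd_ie_i$ with $d_i\in K^\times$.
We may therefore regard the $P_j$ as polynomials over $L$, evaluated on some $\OO_K^N$.
Taking norms from $L$ to $K$ multiplies all values by $[L:K]$, so we may assume that the $P_j$ have coefficients in $K$.

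If $K$ has a uniformizer $\pi$, put $Q=\sum_j\pi^{j-1}P_j^s$.
The nonzero summands have distinct values, so $s\mu\leq v(Q)\leq s\mu+(s-1)v(\pi)$.
If instead $vK$ is divisible, then $Kv$ is not algebraically closed, since $K$ is defectless.
Hence there is a form $\Phi$ over $\OO_K$ in $s$ variables whose reduction has only the trivial zero over $Kv$, and $Q=\Phi(P_1,\dots,P_s)$ satisfies $v(Q)=\deg(\Phi)\mu$.
In both cases a point that maximizes $v(Q)$ also maximizes $\mu$.
\end{proof}

\section{Henselian rationality over extremal fields}\label{sec:HR}

\noindent
We now prove Theorem \ref{thm:HR}.

\subsection*{Overview}
Theorem \ref{thm:Kuhlmann}(2) provides a generator $x$ over a finite extension $L/K$.
We write $x=\sum_ix_ie_i$ with $x_i\in F$, and show that one of the $x_i$ is a generator over $K$.
In the first step we view each $x_i$ as a function of $x$ on a disc, and attach to it a degree and a leading coefficient; functions of degree one give generators.
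The second step is the heart of the proof: by extremality, elements of $F$ of the same degree have leading coefficients that are proportional over $K$.
In the third step we conclude that leading terms cannot cancel in $\sum_ix_ie_i$, so that some $x_i$ has degree one.

The degree is a version of the relative approximation degree of Kuhlmann and Vlahu \cite{KV}, which goes back to Kaplansky \cite{Ka}.
Descending a generator from a finite extension is also part of the proof in the tame case \cite{KV,Ku19}, and functions on discs comparable to ours appear in \cite{DL}.

\subsection*{Step 1: Hensel functions and their leading terms}
For a henselian valued field $L$, let $A_L$ be the henselization of the local ring $\OO_L[T]_{(\mm_L,T)}$.
We use the basic properties of henselizations of local rings \cite[\S18.6]{EGA}.
For example, $A_L/(T^n)=\OO_L[T]/(T^n)$.
If $M$ is a henselian valued extension of $L$ and $\tau\in\mm_M$, there is a unique local $\OO_L$-homomorphism $A_L\to\OO_M$ with $T\mapsto\tau$, which we write as $\varphi\mapsto\varphi(\tau)$.
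A \emph{Hensel function over $L$} is an element of $A_L\otimes_{\OO_L}L$, and it is \emph{constant} if it lies in $L$.
Evaluation extends $L$-linearly to Hensel functions.

\begin{lemma}\label{lem:presentation}
Let $\varphi_1,\dots,\varphi_s\in A_L$.
There are a tuple $\ul\eta=(\eta_1,\dots,\eta_m)$ in the maximal ideal of $A_L$, and polynomials $q_1,\dots,q_s$ and $\ul g=(g_1,\dots,g_m)$ in $\OO_L[T,Y_1,\dots,Y_m]$, such that $\varphi_j=q_j(T,\ul\eta)$ for all $j$ and
\begin{equation}\label{eq:hensel}
 v(\ul g(c,\ul y))=v(\ul y-\ul\eta(c))\qquad\text{for all }c\in\mm_L\text{ and }y_1,\dots,y_m\in\mm_L.
\end{equation}
\end{lemma}

\begin{proof}
The $\varphi_j$ lie in the image of an \'etale $\OO_L[T]$-algebra.
Such an algebra has a presentation $\OO_L[T,Y_1,\dots,Y_m]/(g_1,\dots,g_m)$ in which $\det(\partial g_i/\partial Y_j)$ is invertible.
Let $\eta_j\in A_L$ be the image of $Y_j$.
Since $A_L$ has residue field $Lv$, we can translate the $Y_j$ by elements of $\OO_L$ so that the $\eta_j$ lie in the maximal ideal.
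Now $\ul g(c,\ul y)=\ul g(c,\ul y)-\ul g(c,\ul\eta(c))=J\cdot(\ul y-\ul\eta(c))$ for a matrix $J$ over $\OO_L$ that is congruent modulo $\mm_L$ to $(\partial g_i/\partial Y_j)(0,\ul 0)$.
So $J$ is invertible over $\OO_L$, which gives \eqref{eq:hensel}.
\end{proof}

Taylor series need not converge when $v$ has higher rank, but the following finite expansion is enough.

\begin{lemma}\label{lem:taylor}
Let $\varphi$ be a nonconstant Hensel function over $L$, let $M/L$ be a henselian valued extension, and let $\tau\in\mm_M$.
There are $N\geq1$ and $a_1,\dots,a_N\in M$, with $a_N\neq0$, such that
\begin{equation}\label{eq:taylor}
 v\Big(\varphi(\tau+h)-\varphi(\tau)-\sum_{i=1}^Na_ih^i\Big)\geq v(a_Nh^{N+1})
 \qquad\text{for all }h\in\mm_{M^\alg}.
\end{equation}
They can be chosen so that $a_1=\partial(\varphi(\tau))$ for every $L$-derivation $\partial$ of $M$ with $\partial\tau=1$.
\end{lemma}

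\begin{proof}
We may assume that $\varphi\in A_L$.
Write $\OO_L$ as a filtered colimit of noetherian henselian local rings $R$ along local homomorphisms.
Then $A_L$ is the colimit of the henselizations $A_R$ of $R[T]_{(\mm_R,T)}$, so $\varphi$ comes from some $\tilde\varphi\in A_R$.
The quotients $A_R/(T^n)=R[T]/(T^n)$ give an expansion $\sum_ir_iT^i$ of $\tilde\varphi$.
Let $I\subseteq R$ be the ideal generated by the $r_i$ with $i\geq1$.
Krull's intersection theorem in the noetherian local ring $A_R$ gives
\[
 \tilde\varphi-r_0\in\bigcap_n(IA_R+T^nA_R)=IA_R.
\]
Finitely many of the $r_i$ generate $I$, so $I\OO_L$ is generated by the image $b$ of a single $r_N$, with $N\geq1$.
Thus $\varphi=\varphi(0)+b\psi$ with $\psi\in A_L$.
Here $b\neq0$ since $\varphi$ is nonconstant, so the coefficient of $T^N$ in $\psi$ is $1$.

Apply the local $\OO_L$-homomorphism $A_L\to A_M$ with $T\mapsto\tau+T$, and write
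\[
 \psi(\tau+T)=\psi(\tau)+c_1T+\dots+c_NT^N+T^{N+1}\chi,\qquad c_i\in\OO_M,\quad\chi\in A_M.
\]
The induced map $A_L\to Mv[T]/(T^{N+1})$ does not depend on $\tau\in\mm_M$, so $c_N$ has residue $1$.
Evaluating at $h$ gives \eqref{eq:taylor} with $a_i=bc_i$.

For the last claim, consider the two homomorphisms $A_L\to M[T]/(T^2)$ that send $\theta$ to $\theta(\tau+T)\bmod T^2$ and to $\theta(\tau)+\partial(\theta(\tau))T$.
They agree on $\OO_L[T]$ and modulo $T$.
Since $A_L$ is formally unramified over $\OO_L[T]$, they are equal.
\end{proof}

For the rest of this step, let $L$ be henselian and defectless, let $L(x)/L$ be a proper immediate extension, and put $H=L(x)^h$.
By Lemma \ref{lem:approx}, the set $\Lambda=\{v(x-c):c\in L\}$ has no maximum.
We say that a statement holds \emph{for $c$ close to $x$} if there is $\gamma_0\in\Lambda$ such that it holds for all $c\in L$ with $v(x-c)\geq\gamma_0$.
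We will use twice that finitely many functions $\gamma\mapsto\delta_i+i\gamma$, with distinct integers $i$, are strictly ordered in one fixed way on a final segment of $\Lambda$.
This holds because their differences are strictly monotone and $\Lambda$ has no maximum.

\begin{lemma}\label{lem:represent}
Given finitely many elements of $H$, there are $c_0\in L$ and $d\in L^\times$ such that $\tau=(x-c_0)/d$ lies in $\mm_H$ and each of the elements is the value at $\tau$ of a Hensel function over $L$.
\end{lemma}

\begin{proof}
Consider finitely many nonzero $g\in L[X]$.
By Lemma \ref{lem:approx} we can choose $c_0,d\in L$ with $v(x-c_0)>v(d)>v(x-a)$ for all their roots $a$.
Then $v(c_0-a)<v(d)$, so
\[
 g(c_0+dT)=g(c_0)\prod_a\Big(1+\frac{d}{c_0-a}T\Big)\in g(c_0)\cdot(1+T\OO_L[T]),
\]
where the product runs over the roots of $g$ with multiplicity.
Hence any finitely many elements of $\OO_{L(x)}$ lie in one of the rings $\OO_L[\tau]_{(\mm_L,\tau)}$ with $\tau=(x-c_0)/d\in\mm_H$.
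These rings are dominated by $\OO_{L(x)}$, so they form a directed system of local rings with union $\OO_{L(x)}$.
Henselization commutes with such unions, so $\OO_H$ is the directed union of the rings $\{\varphi(\tau):\varphi\in A_L\}$.
Finally, $H=L\cdot\OO_H$.
\end{proof}

\begin{lemma}\label{lem:leading}
Suppose that $v(x)>0$, and let $\varphi$ be a nonconstant Hensel function over $L$.
There are $n\geq1$ and $\alpha\in L^\times$ such that
\[
 \varphi(c)-\varphi(x)\sim\alpha(c-x)^n\qquad\text{for $c$ close to $x$.}
\]
If $n=1$, then $H=L(\varphi(x))^h$.
\end{lemma}

Since $\Lambda$ has no maximum, $n$ is unique and $\alpha$ is unique up to $\sim$.
We call them the \emph{degree} and a \emph{leading coefficient} of $\varphi$ at $x$.

\begin{proof}
Apply Lemma \ref{lem:taylor} with $M=H$ and $\tau=x$.
There are $n$ and a positive $\gamma_0\in\Lambda$ such that $v(a_n)+n\gamma<v(a_i)+i\gamma$ for all $i\neq n$ and all $\gamma\in\Lambda$ with $\gamma\geq\gamma_0$.
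For $h=c-x$ with $v(h)\geq\gamma_0$, the error term in \eqref{eq:taylor} has value greater than $v(a_Nh^N)\geq v(a_nh^n)$.
So any $\alpha\in L$ with $\alpha\sim a_n$ is as required.

Suppose that $n=1$, and put $z=\varphi(x)$.
Then $v(a_1h)<v(a_ih^i)$ for $i>1$ and \emph{every} nonzero $h\in H^\alg$ with $v(h)\geq\gamma_0$.
By \eqref{eq:taylor}, $\varphi(x+h)\neq z$ for all such $h$.
Moreover, $H/L(x)$ is separable algebraic and $dz/dx=a_1\neq0$, so $x$ is separable algebraic over $L(z)$.
Let $\sigma$ be an automorphism of $H^\alg$ over $L(z)^h$.
It preserves $v$, so $v(\sigma x-c)=v(x-c)$ for all $c\in L$, and hence $v(\sigma x-x)\geq\gamma_0$.
Uniqueness of evaluation gives $\varphi(\sigma x)=\sigma(\varphi(x))=z$.
Therefore $\sigma x=x$, and we conclude that $x\in L(z)^h$.
\end{proof}

\subsection*{Step 2: Comparing leading coefficients, using extremality}
Let $K$ be extremal, $F/K$ immediate, and $L/K$ finite with basis $e_1=1,\dots,e_r$ as in Lemma \ref{lem:basis}.
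Let $x\in FL\setminus L$ with $v(x)>0$.
Since $FL/L$ is immediate, Step 1 applies.

\begin{proposition}\label{prop:key}
Let $\varphi_1,\varphi_2$ be nonconstant Hensel functions over $L$ with $\varphi_1(x),\varphi_2(x)\in F$.
Suppose that they have the same degree $n$ at $x$, and let $\alpha_1,\alpha_2$ be leading coefficients.
Then $\alpha_2\sim b\alpha_1$ for some $b\in K^\times$.
\end{proposition}

\begin{proof}
This is trivial if $L=K$, so we assume that $K$ is not algebraically closed.
After multiplying by elements of $K^\times$ we have $\varphi_1,\varphi_2\in A_L$.

For $a=\sum_ia_ie_i\in FL$ with $a_i\in F$, put $a^\perp=a-a_1$.
The map $a\mapsto a^\perp$ is $F$-linear, vanishes on $F$, and maps $L$ to $L$.
By \eqref{eq:basis} we have $v(a^\perp)\geq v(a)$.
If this inequality is strict, then $a\sim a_1$, so $a$ is equivalent to an element of $K^\times$.
For $c\in\mm_L$ define
\[
 \mu(c)=\min_{j=1,2}v\big(\varphi_j(c)^\perp/\alpha_j\big).
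\]
Choose a positive $\gamma_0\in\Lambda$ such that $\varphi_j(c)-\varphi_j(x)\sim\alpha_j(c-x)^n$ for $j=1,2$ and all $c$ in
$D=\{c\in L:v(c-x)\geq\gamma_0\}$.
Note that $D$ is a closed ball in $L$.
As $\varphi_j(x)\in F$, we have $\varphi_j(c)^\perp=(\varphi_j(c)-\varphi_j(x))^\perp$, and therefore
\begin{equation}\label{eq:mu}
 \mu(c)\geq n\,v(c-x)\qquad\text{for all }c\in D.
\end{equation}

We claim that $\mu$ attains a maximum on $D$.
Take $\ul\eta,\ul g,q_1,q_2$ from Lemma \ref{lem:presentation}.
Put $\delta=\min\{\gamma_0,v(x),v(\ul g(0,\ul0))\}>0$ and $D'=\{\ul y\in L^m:v(\ul y)\geq\delta\}$.
For $c\in D$ we have $v(c)\geq\delta$, so \eqref{eq:hensel} gives $v(\ul\eta(c))=v(\ul g(c,\ul0))\geq\delta$, that is, $\ul\eta(c)\in D'$.
By Lemma \ref{lem:max}, the function
\[
 \nu(c,\ul y)=\min_{j=1,2}\min\Big\{v\big(q_j(c,\ul y)^\perp/\alpha_j\big),\ v\big(\ul g(c,\ul y)/\alpha_j\big)\Big\}
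\]
attains a maximum on $D\times D'$.
On this set,
\[
 v\big(q_j(c,\ul y)^\perp-\varphi_j(c)^\perp\big)\geq v\big(q_j(c,\ul y)-q_j(c,\ul\eta(c))\big)\geq v(\ul y-\ul\eta(c))=v(\ul g(c,\ul y)).
\]
It follows that $\nu(c,\ul y)\leq\mu(c)=\nu(c,\ul\eta(c))$, which proves the claim.

The right hand side of \eqref{eq:mu} has no maximum on $D$, so \eqref{eq:mu} is strict for some $c\in D$.
For this $c$ and both $j$, the element $a=\varphi_j(c)-\varphi_j(x)$ satisfies $v(a^\perp)>v(a)$.
Hence $\alpha_j(c-x)^n\sim b_j$ for some $b_j\in K^\times$, and we take $b=b_2/b_1$.
\end{proof}

\subsection*{Step 3: Descending the generator}
It remains to put the two steps together.

\begin{proof}[Proof of Theorem \ref{thm:HR}]
By Lemma \ref{lem:basis}, $FK^\alg/K^\alg$ is immediate.
So Theorem \ref{thm:Kuhlmann}(2) gives $x\in FK^\alg$ with $F\subseteq K^\alg(x)^h$.
As $F/K$ is finitely generated, there is a finite $L/K$ with $x\in FL$ and $F\subseteq H:=L(x)^h$.
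Take $e_1=1,\dots,e_r$ from Lemma \ref{lem:basis} and write $x=\sum_ix_ie_i$ with $x_i\in F$.

Apply Lemma \ref{lem:represent} to $x_1,\dots,x_r$, and replace $x$ by $(x-c_0)/d$.
This leaves $H$ unchanged, and the new $x_i$ are $K$-linear combinations of $1$ and the old ones.
So now $v(x)>0$, and $x_i=\varphi_i(x)$ for Hensel functions $\varphi_i$ over $L$.
Replacing $\varphi_1$ by $T-\sum_{i>1}e_i\varphi_i$, we also have $\sum_ie_i\varphi_i=T$.

Let $I_n$ be the set of those $i$ for which $\varphi_i$ is nonconstant and of degree $n$ at $x$.
For $c\in\mm_L$ we get
\begin{equation}\label{eq:sum}
 c-x=\sum_{n:\,I_n\neq\emptyset}s_n(c),\qquad\text{where }s_n(c)=\sum_{i\in I_n}e_i\big(\varphi_i(c)-\varphi_i(x)\big).
\end{equation}
Fix $n$ with $I_n\neq\emptyset$.
By Proposition \ref{prop:key}, the $\varphi_i$ with $i\in I_n$ have leading coefficients $b_i\alpha$, with $b_i\in K^\times$ and a common $\alpha\in L^\times$.
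By \eqref{eq:basis}, $v(\sum_{i\in I_n}b_ie_i)=\min_{i\in I_n}v(b_ie_i)$.
Therefore $s_n(c)\sim\beta_n(c-x)^n$ for $c$ close to $x$, where $\beta_n=\alpha\sum_{i\in I_n}b_ie_i\neq0$.

For $c$ close to $x$, one fixed summand $s_n(c)$ in \eqref{eq:sum} has smaller value than all others.
Then $v(c-x)=v(\beta_n)+n\,v(c-x)$ for $c$ close to $x$, which forces $n=1$.
So we can choose $i\in I_1$ and put $z=x_i\in F$.
By Lemma \ref{lem:leading},
\[
 F\subseteq H=L(z)^h=\sum_jK(z)^he_j.
\]
Now $K(z)^h\subseteq F^h$, and the $e_j$ are linearly independent over the immediate extension $F^h$ of $K$.
Since $e_1=1$, we conclude that $F\subseteq K(z)^h$.
\end{proof}

\section{Existential formulas with two quantifiers}\label{sec:two}

\noindent
We next derive two Ax--Kochen--Ershov statements for extremal fields, still without (R4).
The first follows from henselian rationality just as it does for tame fields in \cite{Ku16}.

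\begin{corollary}\label{cor:AKE}
Let $(K,v)$ be extremal, and let $F/K$ be an extension of transcendence degree at most one that satisfies the side conditions.
Then $(K,v)\prec_\exists(F,v)$.
\end{corollary}

\begin{proof}
We may assume that $F/K$ is finitely generated and, by Theorem \ref{thm:Kuhlmann}(1), immediate of transcendence degree one.
Then $F\subseteq K(z)^h$ by Theorem \ref{thm:HR}.
The conditions $v(Z-c)=v(z-c)$, for $c\in K$, are finitely satisfiable in $K$ by Lemma \ref{lem:approx}.
So they are satisfied by some $z^*$ in an elementary extension $K^*$ of $K$.
Given a nonzero $g\in K[X]$, choose $c\in K$ with $v(z-c)>v(z-a)$ for all roots $a$ of $g$.
Then $v(z-a)=v(c-a)=v(z^*-a)$ for these $a$, so $v(g(z))=v(g(z^*))$.
Thus $z\mapsto z^*$ defines a $K$-embedding of valued fields $K(z)\to K^*$.
It extends to $K(z)^h$ because $K^*$ is henselian.
\end{proof}

To handle two quantifiers, we move one of the two witnesses until it is algebraic over the other.
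For this we use elements of least degree in a ball, a device familiar from the theory of minimal pairs \cite{APZ}.
A gain of one quantifier over the dimension also occurs in \cite{AF26}.

\begin{theorem}\label{thm:two}
Let $(K,v)$ be extremal, and let $F/K$ be any extension that satisfies the side conditions.
Every $\exists_2$-sentence with parameters from $K$ that holds in $F$ also holds in $K$.
\end{theorem}

\begin{proof}
Let $\psi$ be a boolean combination of comparisons between values of polynomials over $K$, and suppose that $\psi(x,y)$ holds for some $x,y\in F$.
We may assume that $F=K(x,y)$.
By Corollary \ref{cor:AKE} and Theorem \ref{thm:Kuhlmann}(1), we may also assume that $F/K$ has transcendence degree two and has transcendence defect.
Put $E=K(x)^h\subseteq F^h$, and let $S\subseteq E[Y]$ be the finite set of nonzero polynomials occurring in $\psi(x,Y)$.
It suffices to find $\xi\in E^\alg$ such that $\psi(x,\xi)$ holds and
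\begin{equation}\label{eq:good}
 vE(\xi)\subseteq vF\quad\text{and}\quad E(\xi)v\subseteq Fv,
\end{equation}
since Corollary \ref{cor:AKE} then applies to $E(\xi)/K$.

Let $\Gamma=\{v(y-b):b\in E^\alg\}$, and for $\gamma\in\Gamma$ put $B_\gamma=\{b\in E^\alg:v(y-b)\geq\gamma\}$.
Observe that \eqref{eq:good} holds whenever $\xi$ has least degree over $E$ among the elements of some $B_\gamma$.
Indeed, every element of $E(\xi)^\times$ equals $g(\xi)$ for some $g\in E[Y]$ with $\deg g<[E(\xi):E]$.
No root $b$ of $g$ lies in $B_\gamma$, so $\xi-b\sim y-b$ for each root, and hence $g(\xi)\sim g(y)\in F^h$.

\emph{Case 1: $\Gamma$ has no maximum.}
Choose $\gamma\in\Gamma$ such that $B_\gamma$ contains no root of a polynomial in $S$, and choose $\xi\in B_\gamma$ of least degree.
Then $g(\xi)\sim g(y)$ for all $g\in S$, so $\psi(x,\xi)$ holds.

From now on let $\gamma=\max\Gamma$, and let $a\in B_\gamma$ be of least degree.
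By maximality,
\begin{equation}\label{eq:gauss}
 v(y-b)=\min\{\gamma,v(a-b)\}\qquad\text{for all }b\in E^\alg.
\end{equation}
Either $\gamma\notin vE^\alg$, or $\gamma=v(d)$ with $d\in E^\alg$, in which case the residue of $(y-a)/d$ is transcendental over $E^\alg v$.
Either way, $F/K(x)$ is without transcendence defect.
So $K(x)/K$ must have transcendence defect, and is therefore immediate.
In particular $vE^\alg=\QQ\otimes vK$.

\emph{Case 2: $\gamma\notin\QQ\otimes vK$.}
By \eqref{eq:gauss}, for $g\in S$ we have $v(g(y))=\delta_g+m_g\gamma$, where $\delta_g\in\QQ\otimes vK$ and $m_g$ counts the roots $b$ of $g$ with $v(a-b)>\gamma$.
Let $\Delta\subseteq\QQ\otimes vK$ be the finite set of the values $v(a-b)$, for roots $b\neq a$ of polynomials in $S$, and of the quotients $(\delta_{g'}-\delta_g)/(m_g-m_{g'})$, for $g,g'\in S$ with $m_g\neq m_{g'}$.

We claim that some element of $vK\setminus\Delta$ lies on the same side of each element of $\Delta$ as $\gamma$ does.
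This is clear if $vK$ is divisible, or if $\gamma$ does not lie between two elements of $\Delta$.
Otherwise $vK$ is a $\ZZ$-group; let $\delta_1<\gamma<\delta_2$ be the neighbours of $\gamma$ in $\Delta$.
By the side conditions, the least positive element $1$ of $vK$ is also least positive in $vF$.
Choose $m\geq1$ with $m\gamma\in vF$ and $m\delta_1\in vK$.
If $\delta_2-\delta_1\leq2$, then $m\gamma-m\delta_1$ would be an integer, contradicting $\gamma\notin\QQ\otimes vK$.
So $\delta_2-\delta_1>2$, and the claim follows.

Take $d\in K^\times$ with $v(d)$ as in the claim, and put $\xi=a+d$.
Then $v(\xi-b)=\min\{v(d),v(a-b)\}$ for all roots $b$ of polynomials in $S$, so $v(g(\xi))=\delta_g+m_gv(d)$ for $g\in S$.
These values are ordered in the same way as the $v(g(y))$, so $\psi(x,\xi)$ holds.
Condition \eqref{eq:good} holds because $E(\xi)=E(a)$.

\emph{Case 3: $\gamma=v(d)$ with $d\in E^\alg$.}
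Here $Fv/Kv$ is transcendental, so $Kv$ is infinite by the side conditions.
For nonzero $g\in E[Y]$, the least value of a coefficient of $g(a+dU)\in E^\alg[U]$ is $v(g(y))$.
This value lies in $vF\cap(\QQ\otimes vK)=vK$, so it equals $v(c_g)$ for some $c_g\in K^\times$.
Let $\bar g\neq0$ be the reduction of $g(a+dU)/c_g$.

Let $f$ be the minimal polynomial of $a$ over $E$.
Then $\bar f(0)=0$, so $\bar f$ is nonconstant.
Choose $s\in\OO_K$ whose residue differs from $\bar f(\omega)$ for every root $\omega$ of every $\bar g$ with $g\in S$.
The polynomial $f(a+dU)/c_f-s$ has nonconstant reduction, so it has a root $\theta\in E^\alg$ with $v(\theta)\geq0$.
Put $\xi=a+d\theta\in B_\gamma$.
By the choice of $s$, the residue of $\theta$ is not a root of $\bar g$ for any $g\in S$.
Hence $v(g(\xi))=v(g(y))$ for $g\in S$, and $\psi(x,\xi)$ holds.
Finally, $\xi$ is a root of $f-c_fs\in E[Y]$, so it has least degree in $B_\gamma$ and satisfies \eqref{eq:good}.
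\end{proof}

\section{Axiomatization of the $\forall\exists_2$-theory}\label{sec:axiomatization}

\noindent
We now combine Theorem \ref{thm:two} with the results of \cite{ADF} to prove the remaining statements of the introduction.

\begin{definition}
Let $T_{\rm h}$ be the $\Lval(\varpi)$-theory of equicharacteristic henselian valued fields in which $\varpi$ is a uniformizer, and let $T_{\rm e}$ be $T_{\rm h}$ together with the extremality axioms.
For a universal $\Lring$-formula $\rho(\ul z)$, let $R_\rho(\ul z)$ express that the entries of $\ul z$ lie in the valuation ring and that their residues satisfy $\rho$ in the residue field.
A formula is \emph{almost existential} if it is a finite disjunction of formulas
$\exists\ul z\,(\theta(\ul x,\ul z)\wedge R_\rho(\ul z))$, with $\theta$ an existential $\Lval(\varpi)$-formula.
\end{definition}

Modulo $T_{\rm h}$, the almost existential formulas include the existential ones, and they are closed under conjunction, disjunction and existential quantification.
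A comparison $v(f)\leq v(g)$ is existential.
So is its negation, which says that $g\neq0$ and $f\in\varpi g\OO$.
It follows that all $\exists_2$-formulas and all formulas $\neg R_\rho$ are existential modulo $T_{\rm h}$.

\begin{proposition}\label{prop:elimination}
Every boolean combination of $\exists_2$-formulas is equivalent modulo $T_{\rm e}$ to an almost existential formula.
\end{proposition}

\begin{proof}
By the preceding remarks it suffices to treat the negation $\neg\chi$ of an $\exists_2$-formula.
Expand $T_{\rm e}$ by definitions, adding a relation symbol for each $R_\rho$, and let $K\subseteq F$ be models of the expanded theory.
Then $Kv\prec_\exists Fv$.
The groups $vK\subseteq vF$ are $\ZZ$-groups by Theorem \ref{thm:AKP}, with the same least positive element, so $vK\prec vF$ by model completeness of Presburger arithmetic.
By Theorem \ref{thm:two}, every tuple that satisfies $\neg\chi$ in $K$ satisfies it in $F$.
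The \L o\'s--Tarski theorem \cite[Theorem 6.5.4]{Ho} now shows that $\neg\chi$ is equivalent to an existential formula of the expanded language.
Since each $\neg R_\rho$ is existential in $\Lval(\varpi)$, this formula is equivalent to an almost existential one.
\end{proof}

We need two results from \cite{ADF}.
A \emph{section} of $(K,v)$ is a ring homomorphism $Kv\to\OO_K$ that is right inverse to the residue map.

\begin{theorem}[{\cite[Propositions 4.5 and 4.11]{ADF}}]\label{thm:ADFtools}
\leavevmode
\begin{enumerate}
\item Every model of $T_{\rm h}$ has an elementary extension that admits a section.
\item Assume {\rm (R4)}.
Let $(K,v,\pi)$ and $(L,w,\pi)$ be models of $T_{\rm h}$ with a common valued subfield $(C,u)$ containing $\pi$, whose valuation ring is an excellent discrete valuation ring.
Suppose that $Kv/Cu$ and $Lw/Cu$ are separable, and that every existential sentence over $Cu$ true in $Kv$ is true in $Lw$.
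Then every existential $\Lval(\varpi)$-sentence over $C$ true in $K$ is true in $L$.
\end{enumerate}
\end{theorem}

The next argument takes the whole residue field as parameters; compare Theorem \ref{thm:AF}.

\begin{proposition}\label{prop:transfer}
Assume {\rm (R4)}.
Let $(K,v,\pi)$ and $(L,w,\pi')$ be models of $T_{\rm h}$ such that every $\exists\forall$-sentence true in $Kv$ is true in $Lw$.
Then every almost existential sentence true in $(K,v,\pi)$ is true in $(L,w,\pi')$.
\end{proposition}

\begin{proof}
We may pass to elementary extensions.
By Theorem \ref{thm:ADFtools}(1) we assume that $K$ has a section, and we identify $k=Kv$ with its image.
If $L$ is sufficiently saturated, the hypothesis gives an existentially closed embedding $k\to Lw$, see \cite[Lemma 3.1]{AF25}.
After a further elementary extension $L$ has a section too, and still $k\prec_\exists Lw$.
In particular, $Lw/k$ is separable.
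Through this section and $\pi\mapsto\pi'$, the field $C=k(\pi)$ with the $\pi$-adic valuation becomes a common valued subfield of $K$ and $L$.
Its valuation ring $k[\pi]_{(\pi)}$ is excellent, so Theorem \ref{thm:ADFtools}(2) applies.

Suppose that $\exists\ul z\,(\theta(\ul z)\wedge R_\rho(\ul z))$ holds in $K$, and let $\ul b$ be the tuple of residues of a witness.
Then
\[
 \exists\ul z\,\Big(\theta(\ul z)\wedge\bigwedge_iz_i-b_i\in\varpi\OO\Big)
\]
is an existential sentence over $C$ that holds in $K$, and hence in $L$.
Since $\rho$ is universal and $k\prec_\exists Lw$, we also have $Lw\models\rho(\ul b)$.
So $\exists\ul z\,(\theta(\ul z)\wedge R_\rho(\ul z))$ holds in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(L,w,\pi')$ be a model of (i)--(iii).
By Theorem \ref{thm:AKP}, both $K$ and $L$ are models of $T_{\rm e}$, and by (iii) their residue fields satisfy the same $\exists\forall$-sentences.
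By Proposition \ref{prop:elimination}, every $\exists\forall_2$-sentence is equivalent modulo $T_{\rm e}$ to an almost existential sentence.
Proposition \ref{prop:transfer}, applied in both directions, shows that it holds in $K$ if and only if it holds in $L$.
Taking negations gives the same for $\forall\exists_2$-sentences.
This proves the first assertion.

The axioms (i) and (ii) form a recursive set, and (iii) can be listed with an oracle for the $\forall\exists$-theory of $Kv$.
Given an $\forall\exists_2$-sentence, we enumerate deductions from (i)--(iii) until we find the sentence or its negation.
The search terminates by the first assertion and the completeness theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
The field $\Fqt$ is extremal by Theorem \ref{thm:AKP}, and the theory of $\mathbb{F}_q$ is decidable, so Theorem \ref{thm:main} applies.
To remove the parameters, write $\mathbb{F}_q=\mathbb{F}_p(\omega)$ and clear denominators.
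Then replace $\omega$ by a universally quantified variable that ranges over the roots of its minimal polynomial.
This does not change the truth value, because automorphisms of $(\Fqt,v_t,t)$ permute these roots transitively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unconditional}]
Let $T_q$ be $T_{\rm e}$ together with the axiom that the residue field has $q$ elements.
Modulo $T_q$ each $R_\rho$ is existential: one asserts that there are $q$ integral elements with distinct residues, and lets the quantifiers of $\rho$ range over them.
Moreover, modulo $T_{\rm h}$ every existential $\Lval(\varpi)$-formula is equivalent to an existential $\Lring(\varpi)$-formula \cite[Lemma 4.9]{ADF}.
So by Proposition \ref{prop:elimination}, each boolean combination of $\exists_2$-formulas is equivalent modulo $T_q$ to an existential $\Lring(\varpi)$-formula.
Since $T_q$ is recursively axiomatized, such a formula can be found by searching through deductions.
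\end{proof}

\begin{remark}\label{rem:sharp}
In Theorem \ref{thm:main}, extremality cannot be weakened to being henselian and defectless with value group a $\ZZ$-group.
The $\forall\exists_2$-sentence
\[
 \forall x\,\exists y_1\,\exists y_2\quad v(x-y_1^2+y_1-\varpi y_2^2)\geq0
\]
holds in $(\mathbb{F}_2(\!(t)\!),v_t,t)$.
It fails in the extension constructed in \cite[Theorem 3]{Ku01}, which has all these properties, uniformizer $t$ and residue field $\mathbb{F}_2$.
\end{remark}

\begin{remark}
Our method does not reach three existential quantifiers, since Theorem \ref{thm:HR} cannot be iterated.
If $K$ is elementarily equivalent to $\Fqt$ and $H=K(z)^h$ is a proper immediate extension, then $[H:H^p]=p^2$, while $(vH:p\,vH)=p$ and $Hv$ is perfect.
So $H$ is not defectless, and in particular not extremal.
If Corollary \ref{cor:AKE} were known in every transcendence degree, the arguments of this section would give Theorem \ref{thm:main} for all $\forall\exists$-sentences.
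\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{APZ} V.~Alexandru, N.~Popescu and A.~Zaharescu. A theorem of characterization of residual transcendental extensions of a valuation. \emph{J. Math. Kyoto Univ.} 28 (1988), 579--592.

\bibitem{ADF} S.~Anscombe, P.~Dittmann and A.~Fehm. Axiomatizing the existential theory of $\Fqt$. \emph{Algebra Number Theory} 17 (2023), 2013--2032. arXiv:2205.05438.

\bibitem{AF16} S.~Anscombe and A.~Fehm. The existential theory of equicharacteristic henselian valued fields. \emph{Algebra Number Theory} 10 (2016), 665--683.

\bibitem{AF25} S.~Anscombe and A.~Fehm. Universal-existential theories of fields. \emph{Proc. Edinb. Math. Soc.}, doi:10.1017/S0013091525100771. arXiv:2405.12771.

\bibitem{AF26} S.~Anscombe and A.~Fehm. Existential fragments of theories of henselian valued fields. arXiv:2601.17395, 2026.

\bibitem{AK} S.~Anscombe and F.-V.~Kuhlmann. Notes on extremal and tame valued fields. \emph{J. Symb. Log.} 81 (2016), 400--416.

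\bibitem{AKP} S.~Azgin, F.-V.~Kuhlmann and F.~Pop. Characterization of extremal valued fields. \emph{Proc. Amer. Math. Soc.} 140 (2012), 1535--1547.

\bibitem{DS} J.~Denef and H.~Schoutens. On the decidability of the existential theory of $\mathbb{F}_p[\![t]\!]$. In \emph{Valuation theory and its applications II}, Fields Inst. Commun. 33 (2003), 43--60.

\bibitem{Di} P.~Dittmann. Existential theories of henselian valued fields under a formal smoothness assumption. arXiv:2602.20736, 2026.

\bibitem{DL} A.~Ducros and F.~Loeser. Nash structure of curves over a valued field and tame henselian rationality. Preprint.

\bibitem{DG} A.~Dutta and R.~Ghosh. Relative approximation degrees and the henselian rationality problem over perfect fields. arXiv:2609.03451, 2026.

\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie. \emph{Publ. Math. IH\'ES} 32 (1967).

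\bibitem{Ho} W.~Hodges. \emph{Model theory}. Cambridge University Press, 1993.

\bibitem{Ka} I.~Kaplansky. Maximal fields with valuations. \emph{Duke Math. J.} 9 (1942), 303--321.

\bibitem{KK} H.~Knaf and F.-V.~Kuhlmann. Large imperfect fields are existentially closed in function fields after finite constant extension. arXiv:2606.01310, 2026.

\bibitem{Ku01} F.-V.~Kuhlmann. Elementary properties of power series fields over finite fields. \emph{J. Symb. Log.} 66 (2001), 771--791.

\bibitem{Ku16} F.-V.~Kuhlmann. The algebra and model theory of tame valued fields. \emph{J. Reine Angew. Math.} 719 (2016), 1--43.

\bibitem{Ku19} F.-V.~Kuhlmann. Elimination of ramification II: Henselian rationality. \emph{Israel J. Math.} 234 (2019), 927--958.

\bibitem{KV} F.-V.~Kuhlmann and I.~Vlahu. The relative approximation degree in valued function fields. \emph{Math. Z.} 276 (2014), 203--235.

\bibitem{Te} M.~Temkin. Stable modification of relative curves. \emph{J. Algebraic Geom.} 19 (2010), 603--677.

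\end{thebibliography}

\end{document}
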